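\documentclass[amsmath,nofootinbib,10pt,twocolumn]{revtex4}
\usepackage{amssymb}
\begin{document}

\title{Holographic energy density and the scalar graviton on
Ho\v{r}ava-Lifshitz cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In projectable Ho\v{r}ava-Lifshitz cosmology we determine what the
Granda-Oliveros density $\rho=3(\alpha H^2+\beta\dot H)$ implies for
the scalar graviton when it comes from a matter action. Lepe, Pe\~na
and Torres inferred a ghost from a parametrized expansion history and
the vacuum criterion $0<\eta<1$, where $\eta=(3\lambda-1)/2$. We show
that the history cannot fix $\eta$ and that the cut-off changes the
criterion. For any number of scalar matter fields, arbitrarily coupled
to the expansion and to proper time, $\eta$ is replaced by
$\eta_{\rm eff}$, with $1/\eta_{\rm eff}=1/\eta_0+Ca^{2\eta_0/\beta}$
and $\eta_0=\eta-\alpha+3\beta/2$. In a universe expanding from $a=0$,
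a ghost is unavoidable if and only if $0\le\eta_0<1$. Otherwise an
explicit ghost-free action produces any prescribed history, although
the usual infrared gradient instability remains. We obtain the
corresponding law, and its converse, for general cut-offs
$\rho=f(H,\dot H)$. We also prove that the amount of energy
non-conservation $Q$ vanishes if $\omega(z)$ is an equation of state of
the action and $\alpha\ne3\beta/2$. Finally, the double sign change of
$Q$ reported earlier forces a Big Rip, whatever the parametrization.
\end{abstract}

\maketitle

\section{Introduction}

Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava,Review} achieves
power-counting renormalizability by singling out a foliation of
spacetime. In its projectable version the lapse depends on time alone,
and this has two consequences for cosmology. First, the Friedmann
equation is replaced by a first integral containing a dust term
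\cite{Dust}, and matter may lose energy to this term at a rate $Q$.
Second, there is a scalar graviton. In vacuum it is a ghost for
$0<\eta<1$, where $\eta=(3\lambda-1)/2$ and $\lambda$ is the coupling
in the kinetic term.

Lepe, Pe\~na and Torres \cite{LPT} filled this universe with the
holographic density of Granda and Oliveros (GO) \cite{GO}, which
contains Ricci dark energy \cite{Gao} as a special case. From
parametrizations of the deceleration parameter $q(z)$ and of
$\omega(z)=p/\rho$, they found that $Q$ changes sign, that phantom
phases are absent for $\alpha<\eta$, and that observations demand a
ghost. Later work considered other cut-offs in HL cosmology
\cite{Pasqua,Chatto}, testing stability through the squared sound speed
of the background fluid. An action is known for the event-horizon
cut-off \cite{GanzLin}. We know of no derivation of the kinetic term of
the scalar graviton from a local cut-off.

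The closest results on the action side come from mimetic gravity, which
reproduces the infrared limit of the projectable theory
\cite{Ramazanov}. There a time-dependent potential can generate a
prescribed expansion \cite{CMV}, and models depending on the trace of
the extrinsic curvature have a ghost or a gradient instability
\cite{FGM,HNK}. Time-dependent couplings are also a known source of
energy non-conservation \cite{Magueijo}. These works start from a given
action. Here we start from the holographic law and constrain all the
actions of a large class that obey it.

Our main result is that the cut-off fixes the kinetic coefficient of
the scalar graviton up to one constant, independently of the matter
content. For the GO density this gives an exact criterion: a ghost is
unavoidable precisely when
\begin{equation}\label{main}
0\le\eta-\alpha+\tfrac32\beta<1 .
\end{equation}
Neither a parametrization nor a fit enters.

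The plan is the following. Section II sets up the model and shows that
the expansion history does not determine $\eta$. Section III treats the
sign changes of $Q$. Section IV derives the law for the kinetic
coefficient for a general local cut-off, together with its converse.
Section V proves (\ref{main}). Section VI considers $\omega(z)$ as an
equation of state, Section VII includes curvature and radiation, and
Section VIII concludes. We set $8\pi G=c=1$. Histories are smooth with
$H>0$, and a prime denotes $d/dx$, where $x=\ln a=-\ln(1+z)$.

\section{Holographic cut-off on flat Ho\v{r}ava-Lifshitz cosmology}

Let $K$ and $\sigma_{ij}$ be the trace and the traceless part of the
extrinsic curvature. Since
$K_{ij}K^{ij}-\lambda K^2=\sigma_{ij}\sigma^{ij}-2\eta K^2/3$, the
action is
\begin{equation}\label{action}
\begin{split}
S&=\int dt\,d^3r\,N\sqrt g\,
\left(\tfrac12\sigma_{ij}\sigma^{ij}+\ell\right),\\
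\ell&=-\tfrac13\eta K^2-V+L_m .
\end{split}
\end{equation}
Here $N=N(t)$, $\eta\ne0$, and $V$ is $-R/2$ plus terms of higher order
in the spatial curvature and its derivatives.

The matter Lagrangian $L_m$ may be any smooth function of
\begin{itemize}
\item any number of scalar fields $\chi^A$ and their velocities
$Y^A=(\dot\chi^A-N^i\partial_i\chi^A)/N$;
\item $K$ and the proper time $T=\int N\,dt$;
\item scalars formed from $g_{ij}$, $\chi^A$ and their spatial
derivatives.
\end{itemize}
Thus we exclude a dependence on $\sigma_{ij}$ and on derivatives of $K$
or $Y^A$. We assume that the Hessian of $\ell$ in $(K,Y^A)$ is
invertible. The energy density is the usual response to the lapse
\cite{Review}, taken at fixed $T$:
\begin{equation}\label{rho}
\rho=-\frac{\partial(NL_m)}{\partial N}
=K\frac{\partial L_m}{\partial K}
+Y^A\frac{\partial L_m}{\partial Y^A}-L_m .
\end{equation}
Varying $N$ gives only a condition integrated over all space. As in
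\cite{Review,LPT}, it is not imposed on our homogeneous patch. From now
on $N=1$ and $T=t$.

On a flat Friedmann-Lema\^itre-Robertson-Walker background $K=3H$. With
the pressure defined by $3a^3p=\delta S_m/\delta x$ per unit comoving
volume, we have the equations used in \cite{LPT},
\begin{equation}\label{dyn}
\eta(2\dot H+3H^2)=-p,\qquad \dot\rho+3H(\rho+p)=-Q .
\end{equation}
They imply that the energy lost by matter goes to the dust term
$\epsilon$:
\begin{equation}\label{eps}
\epsilon=3\eta H^2-\rho,\qquad \dot\epsilon+3H\epsilon=Q .
\end{equation}

We say that an action \textit{realizes} a cut-off $\rho=f(H,\dot H)$ on
a history $H(t)$ if the history is a solution, and the relation holds
on it and on the neighboring homogeneous solutions. Precisely, it must
hold on an open set of the homogeneous phase space, extended by time,
that contains the history. This is what makes the cut-off a law. We
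make no claim about a relation that holds for just one value of the
integration constant.

For the GO cut-off,
\begin{equation}\label{GO}
\rho=3(\alpha H^2+\beta\dot H),\qquad \beta>0,
\end{equation}
we shall use the constants
\begin{equation}\label{const}
\begin{gathered}
\eta_0=\eta-\alpha+\tfrac32\beta,\qquad
\kappa=\frac{2(\eta-\alpha)}{\beta},\\
m=\kappa+3=\frac{2\eta_0}{\beta}.
\end{gathered}
\end{equation}

Equations (\ref{dyn}) and (\ref{GO}) are unchanged when
$(\eta,\alpha,\beta,\rho,p,Q)$ are multiplied by a common positive
number. This leaves $H(z)$, $q(z)$, $\omega(z)$ and the sign of $Q$
intact. These functions can therefore determine $\alpha/\eta$ and
$\beta/\eta$, but not whether $\eta$ exceeds one. The inequality
$\eta<1$ in \cite{LPT} results from inserting values of $\alpha$ and
$\beta$ taken from elsewhere, which fixes the scale.

\section{$Q(z)$ and $q(z)$ without a parametrization}

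By (\ref{GO}), $\epsilon=\frac32\beta(\kappa-d/dx)H^2$. With
$q=-1-\dot H/H^2$, define
\begin{equation}\label{Sigma}
\Sigma=a^{-\kappa}H^2(2q-1)=-a^{-m}(a^3H^2)' .
\end{equation}
Since $Q=H(d/dx+3)\epsilon$ and the two differential operators commute,
\begin{equation}\label{Q}
Q=\tfrac32\beta Ha^\kappa\,\Sigma' .
\end{equation}
So the sign changes of $Q$ are the turning points of $\Sigma$.

In this section we take $\alpha<\eta$, as in \cite{LPT}, so that
$\kappa>0$, and we let $a$ grow without bound. Suppose that $q<1/2$ at
some $a_1$ and that $Q\le0$ afterwards. Then $\Sigma\le\Sigma_1<0$ for
$a\ge a_1$, and integration of (\ref{Sigma}) gives
\begin{equation}\label{rip}
H^2\ge\frac{|\Sigma_1|}{m}\,\frac{a^m-a_1^m}{a^3}.
\end{equation}
Hence $H$ grows at least as $a^{\kappa/2}$ and $\int^\infty dx/H$
converges. Both $a$ and $H$ diverge at a finite time, which is a Big
Rip.

Now suppose that there is no Big Rip, and that $q-1/2$ changes sign $j$
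times and ends negative. Choose $j+1$ successive points at which
$\Sigma$ alternates in sign, the last value being negative. The mean
value theorem gives $j$ points between them at which $Q$ alternates,
again ending negative. By the preceding paragraph $Q$ is positive at
arbitrarily late times. We conclude:

\textit{Without a Big Rip, $Q$ changes sign at least $j$ times, and if
it has a last sign change, that change is from negative to positive. A
last change from positive to negative, with $q<1/2$, always leads to a
Big Rip.}

The sequence of signs $(-,+,-)$ found in \cite{LPT} is of the second
kind. It entails a phantom future although $\alpha<\eta$.

We can also say exactly when that sequence occurs for the
parametrization used there \cite{GongWang},
$q-1/2=q_1(z-\bar z)/(1+z)^2$ with $q_1,\bar z>0$. Put
$v=(1+\bar z)a-1$ and $\mu=2q_1/(1+\bar z)$. Then $q-1/2=-q_1av$, and
(\ref{Q}) becomes
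\begin{equation}\label{cubic}
\frac{Q}{3\beta q_1aH^3}=-1+(m-2)v-\mu v^2(1+v).
\end{equation}
As $m>3$, this is negative for $-1<v\le0$. For $v>0$ it is positive
exactly when
\[
m>2+\frac1v+\mu v(1+v).
\]
The right-hand side is strictly convex and diverges at both ends. If
$m_c$ is its minimum, $Q$ changes sign twice for $m>m_c$ and never for
$m\le m_c$. For $q_1=3.36$ and $\bar z=0.54$ the minimum lies at
$v\simeq0.364$ and $m_c\simeq6.91$. The double sign change thus needs
$\beta\lesssim0.51(\eta-\alpha)$, and does not follow from $\beta\ne0$
alone.

\section{$\rho=f(H,\dot H)$ and the scalar graviton}

We pass to the Hamiltonian form of (\ref{action}), writing $H=K/3$ also
away from the background. Let $\pi^{ij}$ and $\pi_A$ be the momenta of
$g_{ij}$ and $\chi^A$. The traceless part and the trace of $\pi^{ij}$
are given by
\[
\tilde\pi^{ij}=\tfrac12\sqrt g\,\sigma^{ij},\qquad
P\equiv\frac{2\pi^i{}_i}{\sqrt g}=\frac{\partial\ell}{\partial H}.
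\]
Apart from the momentum constraint, the Hamiltonian density is
\begin{equation}\label{ham}
\begin{split}
\mathcal H&=\frac{2\tilde\pi^{ij}\tilde\pi_{ij}}{\sqrt g}
-\sqrt g\,\epsilon,\\
\epsilon&=\ell-HP-Y^A\frac{\partial\ell}{\partial Y^A}
=3\eta H^2-V-\rho .
\end{split}
\end{equation}
On the flat background this $\epsilon$ is the dust term (\ref{eps}). As
a function of the momenta it satisfies
$\partial\epsilon/\partial P=-H$. We define, on the background,
\begin{equation}\label{u}
u=\frac1{\eta_{\rm eff}}
=6\,\frac{\partial^2\epsilon}{\partial P^2}
=-6\,\frac{\partial H}{\partial P},
\end{equation}
at fixed $g_{ij}$, $\chi^A$, $\pi_A$ and $T$. If $L_m$ does not contain
$K$, then $P=-6\eta H$ and $\eta_{\rm eff}=\eta$.

\textit{The ghost criterion.} Take
$\delta P\propto\cos(\mathbf n\cdot\mathbf r)$, let $e^i$ be the unit
vector along $\mathbf n$, and perturb only the gravitational momentum:
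\begin{equation}\label{pert}
\delta\pi^{ij}=\tfrac14\sqrt g\,(g^{ij}-e^ie^j)\,\delta P .
\end{equation}
This scalar perturbation is transverse. It satisfies the momentum
constraint, in which $\pi^{ij}$ appears only through
$\nabla_j\pi^{ij}$. It is not pure gauge, because a spatial
diffeomorphism that leaves the metric unchanged also leaves the
background $\pi^{ij}$ unchanged. The tensor $g^{ij}-e^ie^j$ has trace
$2$, and its traceless part has squared norm $2/3$. So the second-order
energy density is
\begin{equation}\label{H2}
\mathcal H^{(2)}=\frac{\sqrt g}{12}\,(1-u)\,\delta P^2 .
\end{equation}
If $u>1$, that is $0<\eta_{\rm eff}<1$, the kinetic energy has a
negative direction at every wavelength, whatever the other fields do.
This is what we mean by a ghost. In vacuum it is the standard criterion
$0<\eta<1$.

\textit{The evolution of $u$.} The homogeneous solutions form a
Hamiltonian system with Hamiltonian $h=-a^3\epsilon$, in which the
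momentum of $x$ is $a^3P$. By projectability this system has no
constraint, so $P$ can be varied freely. For any phase-space function
$G$ the Poisson bracket is $\{x,G\}=a^{-3}\partial G/\partial P$. In
particular,
\begin{equation}\label{br1}
\{x,\epsilon\}=-\frac{H}{a^3},\qquad \{x,H\}=-\frac{u}{6a^3}.
\end{equation}
By the Jacobi identity, the total time derivative
$\partial_T+\{\,\cdot\,,h\}$ obeys the Leibniz rule on brackets. Since
$\dot x=H$ and $\{H,H\}=0$,
\begin{equation}\label{br2}
\{x,\dot H\}=\frac{d}{dt}\{x,H\}=-\frac{\dot u-3Hu}{6a^3}.
\end{equation}
This step is familiar from the inverse problem of mechanics, where it
gives one of the Helmholtz conditions \cite{Hojman}.

Suppose that the action realizes a smooth cut-off $f$. Then
$\epsilon=3\eta H^2-f(H,\dot H)$ on an open set, and we may take the
bracket of both sides with $x$. Equations (\ref{br1}) and (\ref{br2})
give
\[
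6H=(6\eta H-f_H)\,u-f_{\dot H}\,(\dot u-3Hu),
\]
where subscripts denote partial derivatives. All the matter variables
have dropped out, and we are left with a linear equation:
\begin{equation}\label{law}
\tfrac12\hat\beta\,u'=\hat\eta\,u-1,
\end{equation}
\begin{equation}\label{hats}
\hat\beta=\tfrac13f_{\dot H},\qquad
\hat\eta=\eta-\frac{f_H}{6H}+\tfrac12f_{\dot H}.
\end{equation}

For matter that does not couple to $K$ we have $u=1/\eta$, and
(\ref{law}) demands $f_H=3Hf_{\dot H}$. For the GO density this means
$\alpha=3\beta/2$. Outside this case, a reconstruction with minimally
coupled scalar fields can match selected solutions but cannot realize
the cut-off.

\textit{The converse.} Let $\bar H(T)$ be a history on a compact
interval $I=[T_0,T_1]$, along which $f_{\dot H}\ne0$. Let $\bar u$ be a
solution of (\ref{law}) without zeros on $I$, and put
$\bar\epsilon=3\eta\bar H^2-f(\bar H,\dot{\bar H})$. By the implicit
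function theorem, near this history the cut-off is equivalent to
$\dot H=F(H,\epsilon,T)$ with $F$ smooth.

For a function $E\in C(I)$ near $\bar\epsilon$ and a small number $s$,
let $H[E,s]$ be the solution of
\[
\partial_TH=F(H,E,T),\qquad
H(T_0)=\bar H(T_0)-\tfrac16\bar u(T_0)\,s,
\]
and let $J[E,s]=\exp(-3\int_{T_0}^TH\,dT)$. Both depend smoothly on
$(E,s)$. The Picard theorem in the Banach space $C(I)$ then gives, for
small $|s|$, a solution of
\begin{equation}\label{banach}
\frac{dE}{ds}=-H[E,s]\,J[E,s],\qquad E|_{s=0}=\bar\epsilon ,
\end{equation}
smooth in $s$. The right-hand side has one more $T$-derivative than
$E$, so by induction $E(T,s)$ is jointly smooth. Define
\[
P(T,s)=s+3\int_{T_0}^TE\,dT .
\]
Then $\partial_sP=1-3\int_{T_0}^THJ\,dT=J>0$. We can therefore write
$E=\epsilon(P,T)$, and (\ref{banach}) says that
$\partial\epsilon/\partial P=-H$.

Hamilton's equations for $h=-a^3\epsilon(P,T)$ are
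\begin{equation}\label{Pdot}
\dot x=-\frac{\partial\epsilon}{\partial P},\qquad \dot P=3\epsilon .
\end{equation}
Their solutions are the curves of constant $s$. On each of them
$\dot H=F$, so the cut-off holds, and $s=0$ is the given history. On it
$u=-6\,\partial_sH/J$ equals $\bar u$ at $T_0$. Since both solve
(\ref{law}), they agree on $I$. Finally, $\bar u\ne0$ lets us solve for
$P(H,T)$ near the history. The Legendre transform $\ell=\epsilon+HP$
gives $L_m(K,T)=\ell+\eta K^2/3$. We have proved:

\textit{In every action (\ref{action}) that realizes
$\rho=f(H,\dot H)$, the coefficient $u$ obeys (\ref{law}), and there is
a ghost wherever $u>1$. Conversely, on a compact time interval with
$f_{\dot H}\ne0$, every history and every nonvanishing solution of
(\ref{law}) come from such an action, with no matter fields.}

\textit{Perturbations for $L_m(K,T)$.} For these actions $u$ determines
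the whole quadratic action. Around the history,
\[
\ell=\bar\epsilon+\tfrac13\bar PK
-\frac3u\left(\tfrac13K-\bar H\right)^2-V+\dots
\]
Since $\sqrt gK=\partial_t\sqrt g-\partial_i(\sqrt gN^i)$, the first
two terms cancel after an integration by parts, by (\ref{Pdot}). The
tensor and vector sectors are therefore those of vacuum HL gravity.

For scalars take $g_{ij}=a^2e^{2\zeta}\delta_{ij}$ and
$N_i=\partial_iB$, and put $b=-\partial^2B/3a^2$. Then
$K/3-\bar H=\dot\zeta+b$ to first order, and
$\sigma_{ij}\sigma^{ij}=6b^2$ under the integral. The kinetic terms are
$3b^2-3(\dot\zeta+b)^2/u$. For $u\ne1$ the shift equation gives
$b=\dot\zeta/(u-1)$, and
\begin{equation}\label{S2}
S^{(2)}=\int dt\,d^3r\,a^3\left[\frac{3\dot\zeta^2}{1-u}
+\frac{(\partial\zeta)^2}{a^2}+\dots\right],
\end{equation}
where the dots are the higher spatial derivatives from $V$. Hence these
actions have no ghost when $u<1$. Their squared sound speed is
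$(u-1)/3$, in agreement with the known alternative between a ghost and
a gradient instability \cite{Review,FGM}.

\section{$\rho=3(\alpha H^2+\beta\dot H)$ and the ghost}

For the GO density, $\hat\beta=\beta$ and $\hat\eta=\eta_0$ are
constants. The history itself now drops out of (\ref{law}), and
\begin{equation}\label{sol}
\frac1{\eta_{\rm eff}}=
\begin{cases}
\dfrac1{\eta_0}+Ca^{2\eta_0/\beta}, & \eta_0\ne0,\\[8pt]
C-\dfrac2\beta\ln a, & \eta_0=0 .
\end{cases}
\end{equation}
The matter content and the energy transfer can affect only the constant
$C$.

Let $a\to0$. If $0<\eta_0<1$, then $u\to1/\eta_0>1$. If $\eta_0=0$,
then $u\to+\infty$. In both cases every realization has a ghost at all
sufficiently small $a$.

For the opposite statement, take $\eta_0\ne0$ and any history
$\bar H(T)$, on an interval of any length. In the manner of the mimetic
potential \cite{CMV}, we set
\begin{equation}\label{Lm}
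\begin{gathered}
L_m=\tfrac13\left(\alpha-\tfrac32\beta\right)K^2+W(T)K-U(T),\\
U=\tfrac32\beta\,(2\dot{\bar H}+3\bar H^2),\qquad
\dot W=\tfrac13\kappa U .
\end{gathered}
\end{equation}
On the background $\ell=-3\eta_0H^2+3WH-U$, and the equation of motion
is
\begin{equation}\label{eom}
\eta_0(2\dot H+3H^2)=\dot W+U=\tfrac13mU .
\end{equation}
As $m=2\eta_0/\beta$, the solutions are exactly the functions with
$\frac32\beta(2\dot H+3H^2)=U$, and $\bar H$ is one of them. On every
solution the density (\ref{rho}) is
\[
\rho=3\left(\alpha-\tfrac32\beta\right)H^2+U
=3(\alpha H^2+\beta\dot H).
\]
Thus (\ref{Lm}) realizes the cut-off, with $u=1/\eta_0$ and
$Q=\kappa HU-\dot U$. By (\ref{S2}) it has no ghost if $\eta_0>1$ or
$\eta_0<0$. For $\eta_0=1$ it is the $\lambda=1$ theory with a
time-dependent cosmological term, and the kinetic energy (\ref{H2})
vanishes. This establishes (\ref{main}):

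\textit{Consider any expansion history that extends to arbitrarily
small $a$. If $0\le\eta_0<1$, every action (\ref{action}) realizing the
GO cut-off on it has a ghost. For all other $\eta_0$, the action
(\ref{Lm}) realizes the cut-off on it without a ghost.}

For example, Figure 1 of \cite{LPT} has $\alpha/\eta=0.6$ and
$\beta/\eta=0.1$, so $\eta_0=0.55\,\eta$. A ghost is unavoidable for
$0<\eta<20/11$, a wider range than the vacuum one. For $\eta>20/11$ the
same $H(z)$, the same $\omega(z)$ and the same sign changes of $Q$
occur without a ghost.

The criterion has a simple meaning. In a stage with $q=1/2$ one has
$\rho=3(\eta-\eta_0)H^2$ and $\epsilon=3\eta_0H^2$. At the relativistic
value $\eta=1$, positivity of both densities in that stage is
equivalent to $0<\eta_0<1$, and so it forces a ghost. This includes
Ricci dark energy, $\alpha=2\beta$, for all $0<\beta<2$.

The obstruction also appears over a finite range of $a$. For
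$0<\eta_0<1$, Eq.~(\ref{law}) makes $u$ strictly decreasing whenever
$u\le1$. So $u$ crosses the range $0<u\le1$, which is the ghost-free
branch $\eta_{\rm eff}\ge1$ connected to general relativity, at most
once. The crossing takes
\begin{equation}\label{window}
\Delta x=\frac\beta2\int_0^1\frac{du}{1-\eta_0u}
=\frac{\beta}{2\eta_0}\ln\frac1{1-\eta_0}
\end{equation}
e-folds. No realization stays longer on this branch, and by the
converse of Section IV every shorter duration is attained. For
$\eta=1$, $\alpha=0.93$ and $\beta=0.5$ the bound is
$\Delta x\simeq0.52$.

The ghost persists under deformations of the cut-off. Suppose that
$0<\hat\beta\le\beta_*$ and $0\le\hat\eta\le1-\delta$ for small $a$,
with constants $\beta_*,\delta>0$. Then (\ref{law}) gives
$u'\le-2\delta/\beta_*$ whenever $u\le1$. If $u\le1$ held for all small
$a$, it would follow that $u\to+\infty$ as $a\to0$, a contradiction. So
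every realization of such a cut-off has a ghost as well.

\section{$Q(z)$ and $\omega(z)$ as an equation of state}

In the action (\ref{Lm}) the ratio $p/\rho$ generally varies from one
solution to another. In \cite{LPT} the system is instead closed by
taking $\omega$ constant or of the Chevallier-Polarski-Linder form
\cite{CPL}. We ask whether an action can obey such a relation together
with the cut-off.

Let $\alpha\ne3\beta/2$. Suppose that $p=\omega\rho$ holds on the
neighboring solutions too, with $\omega$ any smooth function of $a$,
$T$, the matter fields and their momenta. Then $\{x,\omega\}=0$, and
(\ref{dyn}) and (\ref{GO}) give
\[
(2\eta+3\beta\omega)\dot H+3(\eta+\alpha\omega)H^2=0 .
\]
If the first coefficient vanished, so would the second, and this would
imply $\alpha=3\beta/2$. Hence $\dot H/H^2$ is a function of $\omega$
alone, and $\{x,\dot H\}=2(\dot H/H)\{x,H\}$. By (\ref{br2}),
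\[
u'=\left(3+\frac{2\dot H}{H^2}\right)u,
\qquad\text{so}\qquad u=c\,a^3H^2,
\]
with $c$ constant along the solution. Inserting this $u'$ in
(\ref{law}), we find $u\,(\eta-\alpha-\beta\dot H/H^2)=1$. That is,
\begin{equation}\label{noQ}
\eta_{\rm eff}=\frac{\epsilon}{3H^2},\qquad c\,a^3\epsilon=3 .
\end{equation}
So $a^3\epsilon$ is a nonzero constant, and (\ref{eps}) yields:

\textit{If an action (\ref{action}) obeys both the GO cut-off with
$\alpha\ne3\beta/2$ and such an equation of state, then $Q=0$. It has a
ghost whenever $0<\epsilon<3H^2$.}

For constant $\omega$ the ratio $\epsilon/H^2$ is constant. Then
(\ref{noQ}) requires $H^2\propto a^{-3}$, and hence $\omega=0$. A
history with $Q\ne0$ is still allowed, as (\ref{Lm}) shows, but its
$\omega(z)$ describes that one solution and is not an equation of state
of the matter.

\section{The scalar graviton on early Ho\v{r}ava-Lifshitz cosmology}

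Since the ghost appears at small $a$, we must check that curvature and
radiation do not remove it. Let the curvature index be $k=0,\pm1$. Add
further components, of total density $\rho_o$, with separate
Lagrangians that do not contain $K$. The cut-off now reads
\[
\epsilon=3\eta H^2-f(H,\dot H)-V(a)-\rho_o ,
\]
where $V(a)$ includes the term $k^3/a^6$ studied in \cite{LPT}. Neither
$V$ nor $\rho_o$ depends on $P$, so their brackets with $x$ vanish.
Equations (\ref{law}) and (\ref{sol}) hold unchanged.

On curved slices we replace (\ref{pert}) by
\[
\delta\pi^{ij}=\sqrt g\,
(\nabla^i\nabla^j-g^{ij}\nabla^2-R^{ij})\,\psi ,
\]
which is transverse because the curvature is constant. Let
$-a^2\nabla^2\psi=n^2\psi$, using wave packets if $k=-1$. The trace of
$\delta\pi^{ij}/\sqrt g$ is $2(n^2-3k)\psi/a^2$. The square of its
traceless part is $\frac23n^2(n^2-3k)\psi^2/a^4$ under the integral.
The factor $1-u$ in (\ref{H2}) therefore becomes
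\[
\frac{n^2}{n^2-3k}-u ,
\]
which is negative at large $n$ if $u>1$. \textit{For $0\le\eta_0<1$ the
ghost remains unavoidable in the presence of curvature and of any such
components.}

On flat slices the threshold $\eta_0=1$ also stays sharp when radiation
is present. Let $\eta_0\ge1$, and let the radiation have Lagrangian
$L_r$ and density $\rho_r$. Add $\theta L_r$ to the holographic
Lagrangian (\ref{Lm}), with $\theta=-1/(m+1)$. The right-hand side of
(\ref{eom}) gains the term $-(1+\theta)\rho_r/3$, and so
\[
\tfrac32\beta(2\dot H+3H^2)=U+\theta\rho_r .
\]
The holographic density is again (\ref{GO}) on every solution, and $U$
can be chosen to give any history. The total coefficient of $L_r$ is
$m/(m+1)>0$, so no ghost is introduced.

\section{Conclusions}

A local holographic cut-off in projectable HL cosmology imposes the
linear equation (\ref{law}) on the coefficient that controls the
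kinetic energy of the scalar graviton. For the GO density the solution
(\ref{sol}) depends on the matter content and on the history only
through one constant. A ghost is unavoidable exactly for
$\alpha-3\beta/2\le\eta<1+\alpha-3\beta/2$. The expansion data alone do
not require one, because they leave the scale of $\eta$ free.

The sign changes of $Q$ are the turning points of $a^{-\kappa}p$. They
can occur in a ghost-free action, with the energy exchanged between the
holographic component and the dust term. For $\alpha\ne3\beta/2$ they
cannot occur if $\omega(z)$ is an equation of state. For $\alpha<\eta$,
a last change to $Q<0$ during acceleration implies a Big Rip.

The results on actions assume that the cut-off is a law for the density
(\ref{rho}), and that matter couples neither to the shear nor to
derivatives of the velocities. Moreover, absence of a ghost is weaker
than stability. For $\eta_0>1$ the action (\ref{Lm}) has the infrared
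gradient instability of the vacuum theory, with $\eta$ replaced by
$\eta_0$, and we have not removed it. The known way to hide it behind
the Hubble expansion and the Jeans instability \cite{Review,MRS}
requires $\eta_0$ to lie just above one. For this action the
relativistic limit is therefore at $\eta=1+\alpha-3\beta/2$.

\end{document}
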